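\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{W^{1,\infty}}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Large-Time Asymptotics without Convexity]
{Large-time asymptotics for Hamilton-Jacobi Equations in bounded domains:
how much convexity is needed?}
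\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence, as $t\to\infty$, of viscosity solutions of
coercive Hamilton-Jacobi Equations with an oblique derivative, state
constraint or Dirichlet boundary condition. We replace the known
convexity-type hypotheses by one strict Jensen inequality at a pair of levels
close to the critical one. For convex Hamiltonians this gives the optimal
pointwise condition. We then ask whether any structural hypothesis is needed.
In dimension one, none is. In higher dimension convergence can fail, but it
holds for a generic Hamiltonian in every $C^k$ topology, and for all but
countably many members of suitable monotone families. We also prove
convergence for radial double-well Hamiltonians with state constraint or
Dirichlet conditions.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the behavior for large $t$ of the viscosity
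solutions of
\[
{\rm (IB)}\qquad
\begin{cases}
u_t+H(x,Du)=0 & \text{in } \Om\times(0,\infty),\\
B(x,u,Du)=0 & \text{on } \bO\times(0,\infty),\\
u(x,0)=u_0(x) & \text{on } \cO.
\end{cases}
\]
Here $\Om\subset\R^N$ is a bounded domain and $H\in C(\cO\times\R^N)$ is
coercive:
\begin{itemize}
\item[(A1)] $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x\in\cO$.
\end{itemize}
Equations and boundary conditions are always meant in the viscosity sense
(see Appendix). The function $B(x,r,p)$ is one of
\[
\gam(x)\cdot p-g(x),\qquad -1,\qquad r-g(x).
\]
These give the Neumann/oblique derivative problem (CN), the state constraint
problem (SC) and the Dirichlet problem (CD).

We keep the framework of G. Barles and H. Mitake \cite{BM}, and write (BA) for
the following basic assumptions. Condition (A1) holds, $g$ and $\gam$ are
continuous, and $u_0\in\W(\Om)\cap C(\cO)$. For (CN), $\bO$ is $C^1$ and
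$\gam\cdot n>0$ on $\bO$, where $n$ is the outer unit normal. For (SC) and
(CD), $\bO$ is locally the graph of a continuous function. For (CD),
$u_0\le g$ on $\bO$.

Let $c_n$ and $c_{sc}$ be the additive eigenvalues for the Neumann and state
constraint conditions. We set $c:=c_n$ for (CN), $c:=c_{sc}$ for (SC),
$c:=\max\{c_{sc},0\}$ for (CD), and
\[
H_c:=H-c,\qquad m(x):=\min_{p\in\R^N}H_c(x,p).
\]
The function $u+ct$ is bounded, and its possible limits are the solutions of
\[
{\rm (E)}\qquad H_c(x,Dv)=0\ \text{ in }\Om,\qquad
B(x,v,Dv)=0\ \text{ on }\bO.
\]
We use one convention throughout: \emph{for {\rm (CD)} with $c>0$, the
boundary condition in {\rm (E)} is the state constraint one.} Given $\Om$ and
$B$, we say that $H$ has \emph{property} (C) if, for every $u_0$ allowed by
(BA), there is a solution $v$ of (E) such that
\begin{equation}\label{conv}
u(x,t)+ct\to v(x)\quad\text{uniformly on }\cO\text{ as }t\to\infty.
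\end{equation}

Let us recall what is known. On compact manifolds, \eqref{conv} was proved by
G. Namah and J.-M. Roquejoffre \cite{NR} for convex Hamiltonians which are
minimal at $p=0$, and by A. Fathi \cite{F} for strictly convex ones; see also
\cite{R,DS}. For convex $H$, N. Ichihara and H. Ishii \cite{II} relaxed strict
convexity to a one-sided condition, imposed either above the level $c$ for all
$x$, or below it for all $x$. Convex boundary-value problems are treated in
\cite{M1,M2,I}. The first results for nonconvex $H$ are due to G. Barles and
P. E. Souganidis \cite{BS}. Their method was extended to (IB) in
\cite[Theorem 1.3]{BM}, under hypotheses called there (A2)$_c^\pm$, and to
nonlinear Neumann conditions in \cite{BIM1}. The weakest hypotheses of this
kind that we know are those of Barles, Ishii and Mitake \cite{BIM2}, in the
periodic case. They ask that, with a fixed choice of sign, for all small
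$\eta>0$ and all $\lambda>1$ close to $1$ there be $\psi>0$ such that
\begin{equation}\label{BIM}
H_c(x,p)\le0,\ H_c(x,q)\ge\pm\eta\ \Longrightarrow\
H_c(x,p+\lambda(q-p))\ge\pm\lambda\eta+\psi .
\end{equation}
A refinement in \cite[Section 4]{BIM2} also covers the case of \cite{NR}.

Our first result uses the following assumption.
\begin{itemize}
\item[(J)] For each $\ep>0$ there are $\al,\beta\in[-\ep,\ep]$ and
$\theta\in[0,1]$ such that, whenever $m(x)\le-\ep$, $H_c(x,p)\le\al$ and
$H_c(x,q)\le\beta$,
\[
H_c(x,\theta p+(1-\theta)q)<\theta\al+(1-\theta)\beta .
\]
\end{itemize}
Following an idea of \cite{BS,BIM2}, we can also take advantage of a
subsolution which is strict somewhere. We call $f\in C(\cO)$ a \emph{margin}
if $f\ge0$ and (E), with $H_c+f$ in place of $H_c$, has a continuous
subsolution. The function $f=0$ is always a margin, and (J) is the case $f=0$,
$\kappa=0$ of the next assumption.
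\begin{itemize}
\item[(J$'$)] There is a margin $f$ with the following property. For each
$\ep>0$ there are $\al,\beta\in[-\ep,\ep]$, $\theta\in[0,1]$ and
$\kappa\in[0,\min\{\ep,1\}]$ such that, whenever $m(x)\le-\ep$,
$H_c(x,p)\le\al$, $H_c(x,q)\le\beta$ and $H_c(x,r)\le-f(x)$,
\[
H_c\bigl(x,(1-\kappa)(\theta p+(1-\theta)q)+\kappa r\bigr)
<(1-\kappa)(\theta\al+(1-\theta)\beta).
\]
\end{itemize}

\begin{thm}[Large-Time Asymptotics]\label{thm:J}
Assume {\rm (BA)}, and {\rm (J)} or {\rm (J$'$)}. Then $H$ has property
{\rm (C)}, for each of {\rm (CN)}, {\rm (SC)} and {\rm (CD)}.
\end{thm}

By contraposition, \eqref{BIM} gives (J) with $\al=\pm\lambda\eta$, $\beta=0$
and $\theta=1/\lambda$. The hypotheses of \cite{BM} imply (J) as well (Remark
\ref{rem:BM}). Here are two consequences which go beyond these conditions.

\begin{cor}\label{cor}
Under {\rm (BA)}, $H$ has property {\rm (C)} in each of the following cases.\\
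{\rm (i)} $H$ is convex in $p$, and there is a margin $f$ such that, when
$f(x)=0$, there is no segment on which $H_c(x,\cdot)$ is affine and takes both
signs.\\
{\rm (ii)} $D_pH$ exists and is continuous, and there are nonzero numbers
$\eta_k\to0$ such that
\[
H_c(x,q)=0,\ H_c(x,p)\le\eta_k\ \Longrightarrow\ D_pH(x,q)\cdot(p-q)<\eta_k.
\]
\end{cor}

Case (i) contains the result of \cite{NR} and both one-sided conditions of
\cite{II,I}, and it allows the side to depend on the point. It is optimal
among pointwise conditions (Proposition \ref{prop:convex}). Case (ii) involves
only the tangent planes at the level $c$. It applies whenever $D_pH=0$ on
$\{H=c\}$, whatever the shape of this set.

One would like to have (C) under (BA) alone. The next two theorems, together
with Proposition \ref{prop:counter}, show that this is true if and only if
$N=1$, and that it is generically true in every dimension.

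\begin{thm}[Dimension One]\label{thm:1d}
Assume {\rm (BA)} and $N=1$. Then $H$ has property {\rm (C)}, for each of
{\rm (CN)}, {\rm (SC)} and {\rm (CD)}.
\end{thm}

\begin{thm}[Generic Convergence]\label{thm:generic}
Assume {\rm (BA)}, and consider any one of {\rm (CN)}, {\rm (SC)} and
{\rm (CD)}.\\
{\rm (i)} Let $(H^a)_{a\in I}$, $I\subset\R$, be continuous coercive
Hamiltonians with the same constant $c$. Suppose that, for all $a<b$ in $I$,
we have $H^a\le H^b$ and there is $\del_{ab}>0$ such that $H^a<H^b$ on
$\{c<H^a<c+\del_{ab}\}$. Then $H^a$ has property {\rm (C)} for all but
countably many $a$. For every $H$, this applies to
\begin{equation}\label{exp}
H^a:=c+\frac{e^{a(H-c)}-1}{a},\qquad a>0.
\end{equation}
{\rm (ii)} Let $k\in\{0,1,\dots,\infty\}$ and let $H$ be the restriction of a
$C^k$ function on $\R^{2N}$. Then the set of $F\in C^k_b(\R^{2N})$ such that
$H+F$ has property {\rm (C)} is a dense $G_\del$ subset of $C_b^k(\R^{2N})$.
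\end{thm}

The exceptional set for \eqref{exp} can contain any prescribed countable set
(Proposition \ref{prop:counter}). Our last result concerns an explicit
nonconvex class.

\begin{thm}[Radial Double Wells]\label{thm:radial}
Assume {\rm (BA)} and $H(x,p)=h(x,|p|)$. Suppose that for each $x$ there is
$r_0(x)\ge0$ such that $h(x,\cdot)$ is nonincreasing on $[0,r_0(x)]$ and
strictly increasing on $[r_0(x),\infty)$. Then $H$ has property {\rm (C)} for
{\rm (SC)} and {\rm (CD)}.
\end{thm}

This covers $H=(|p|^2-1)^2-V(x)$ for every $V\in C(\cO)$. For (SC) we then
have $c=-\min V$, and $\{H_c(x,\cdot)\le0\}$ is a spherical shell when
$0<V(x)-\min V<1$. We know of no earlier convergence result for this example
with general $V$. We do not treat (CN) in Theorem \ref{thm:radial}, and for
$N\ge2$ we do not claim that (J$'$) is necessary for (C).

The method of \cite{BS,BM} proves that solutions are asymptotically monotone
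in time. We work instead with bounded solutions defined for all $t\in\R$.
They are almost periodic, and we derive contradictions by looking near the
points where their oscillation in time is largest.

The paper is organized as follows. Section 2 reduces (C) to a property of
these entire solutions. In Section 3 we state a key lemma and deduce from it a
reversed Jensen inequality. The key lemma is proved in Section 4, and the main
results in Section 5. Section 6 contains the counterexamples. The results
quoted from the literature are stated in Appendix as (F1)--(F4).

\medskip
\noindent{\bf Notations.}
We write $\|\cdot\|$ for the supremum norm, $r^+=\max\{r,0\}$ and
$\br{s}=\sqrt{1+s^2}$. The open ball with center $x$ and radius $r$ is
$B(x,r)$. The space $C^k_b$ consists of the $C^k$ functions whose derivatives
of orders $0$ to $k$ are bounded, with its usual complete metric topology.

\section{Entire Solutions}

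From now on (BA) is in force. An \emph{entire solution} is a solution
$u\in\W(\Om\times\R)\cap C(\cO\times\R)$ of
\[
u_t+H_c(x,Du)=0\quad\text{in }\Om\times\R
\]
with the boundary condition of (E). In particular it is bounded. We call it
\emph{stationary} if it does not depend on $t$. The next lemma is a version of
a classical property of contraction semigroups (see \cite{DaS}).

\begin{lem}[Almost Periodicity]\label{lem:ap}
Let $u$ be an entire solution.\\
{\rm (i)} For each $\del>0$ there is $\ell>0$ such that every interval of
length $\ell$ contains some $\tau$ with $\|u(\cdot,\cdot+\tau)-u\|\le\del$.\\
{\rm (ii)} Let $w$ be an entire solution for a Hamiltonian $\tilde H\ge H$
with the same constant $c$, for instance a time translate of $u$. Then
$\max_{\cO}(w(\cdot,t)-u(\cdot,t))^+$ does not depend on $t$.
\end{lem}

\begin{proof}
By (F4), $K=\{u(\cdot,t):t\in\R\}$ is relatively compact in $C(\cO)$. Suppose
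that the translates $u(\cdot,\cdot+\tau_i)$, $1\le i\le k$, are at mutual
distances larger than $\del$. By (F2), the functions
$t\mapsto\|u(\cdot,t+\tau_i)-u(\cdot,t+\tau_j)\|$ are nonincreasing. Hence, for
$t$ near $-\infty$, the elements $u(\cdot,t+\tau_i)$ of $K$ are at mutual
distances larger than $\del$. This bounds $k$ in terms of $K$ and $\del$. So
the set of translates of $u$ is totally bounded. If $\tau_1,\dots,\tau_k$ give
a $\del$-net of it, then for each $s\in\R$ some $\tau=s-\tau_i$ satisfies
$\|u(\cdot,\cdot+\tau)-u\|\le\del$. This proves (i).

The set of translates of the pair $(u,w)$ is totally bounded too, so (i) holds
for $u$ and $w$ with common $\tau$'s. The function in (ii) is therefore almost
periodic. It is nonincreasing by (F2), since $w$ is a subsolution for $H$.
Hence it is constant.
\end{proof}

\begin{prop}\label{prop:entire}
$H$ has property {\rm (C)} if and only if every entire solution is stationary.
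\end{prop}

\begin{proof}
Let $u$ solve (IB) and put $u_c=u+ct$, which is bounded by (F1). For (CD) with
$c>0$ we have $u<g$ on $\bO$ for large $t$, so $u_c$ eventually satisfies the
state constraint condition. By (F4) and stability, $u_c(\cdot,\cdot+t_j)$
converges locally uniformly to an entire solution along some $t_j\to\infty$.
If this limit is stationary, it is a solution $v$ of (E). By (F2),
$\|u_c(\cdot,t)-v\|$ is nonincreasing for large $t$, and \eqref{conv} follows.

Conversely, let $U$ be a nonstationary entire solution. Then $U-ct-k$ solves
(IB) with an initial value allowed by (BA). Here $k=0$, except for (CD) with
$c>0$, where we take $k$ so large that $U-k\le g$ on $\bO\times\R$. By Lemma
\ref{lem:ap} (i), $U(\cdot,t)$ has no limit as $t\to\infty$.
\end{proof}

For an entire solution $u$ we shall always write
\[
\ou(x)=\sup_tu(x,t),\quad \uu(x)=\inf_tu(x,t),\quad
\om=\ou-\uu,\quad D=\max_{\cO}\om .
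\]
These functions are continuous by (F4), and $u$ is stationary if and only if
$D=0$. By Lemma \ref{lem:ap} (i), for each $\del>0$ there is $L(\del)>0$ such
that, for all $x\in\cO$ and all closed intervals $I$ of length $L(\del)$,
\begin{equation}\label{rec}
\max_Iu(x,\cdot)\ge\ou(x)-\del,\qquad \min_Iu(x,\cdot)\le\uu(x)+\del .
\end{equation}
Moreover $m$ is continuous and $u_t\le-m(x)$ a.e., so that
$u(x,t)-u(x,s)\le-m(x)(t-s)$ for all $x\in\cO$ and $s\le t$. If $D>0$ and
$\om(x)\ge D/4$, then by \eqref{rec} the function $u(x,\cdot)$ increases by at
least $D/8$ within a time $2L(D/16)$. Hence there is $\ep_1>0$ such that
\begin{equation}\label{well}
m(x)\le-\ep_1\quad\text{whenever }\om(x)\ge D/4 .
\end{equation}

\section{A Reversed Jensen Inequality}

All the doubling of variables that we need is contained in the following
lemma. In it, $T=(t_1,\dots,t_k,s)$ and $H_0,\dots,H_k\in C(\cO\times\R^N)$.
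The functions $w_1,\dots,w_k,z$ are continuous on $\cO\times\R$ and have
bounded first derivatives.

\begin{lem}[Key Lemma]\label{lem:key}
Let $\theta_1,\dots,\theta_k>0$ and $\psi\in C^1(\R^{k+1})$. Suppose that
\[
\Phi(x,T)=\sum_{i=1}^k\theta_iw_i(x,t_i)-z(x,s)-\psi(T)
\]
has a local maximum on $\cO\times\R^{k+1}$ at $(\hat x,\hat T)$. Suppose that
$w_i$ is a subsolution of $w_t+H_i(x,Dw)=0$ in $\Om\times\R$ near
$(\hat x,\hat t_i)$, and that $z$ is a supersolution of $z_t+H_0(x,Dz)=0$ in
$\Om\times\R$ near $(\hat x,\hat s)$. If $\hat x\in\bO$, assume in addition
one of the following:\\
{\rm (a)} we are in the setting of {\rm (CN)}, $\sum\theta_i=1$, and these
sub- and supersolution properties hold with the Neumann condition;\\
{\rm (b)} $z$ is a supersolution with the state constraint condition near
$(\hat x,\hat s)$.\\
Then there are $p_1,\dots,p_k\in\R^N$ such that
\begin{equation}\label{key}
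H_i(\hat x,p_i)\le-\frac{\psi_{t_i}(\hat T)}{\theta_i}\quad(1\le i\le k),
\qquad
H_0\Bigl(\hat x,\sum_{i=1}^k\theta_ip_i\Bigr)\ge\psi_s(\hat T).
\end{equation}
\end{lem}

For the Dirichlet condition, (b) holds as soon as $z(\hat x,\hat s)<g(\hat x)$.
By (F3), this is the case if the $w_i$ are subsolutions with the Dirichlet
condition, $\sum\theta_i=1$ and
\begin{equation}\label{pos}
\sum\theta_iw_i(\hat x,\hat t_i)>z(\hat x,\hat s).
\end{equation}
We postpone the proof of the lemma to Section 4 and first give its main
consequence. The auxiliary function below is related to the one in
\cite{BIM2}. The differences are that we use two copies of $u$, at two
independent times, and that the weights $\theta_1,\theta_2$ are arbitrary.

\begin{thm}[Reversed Jensen Inequality]\label{thm:jensen}
Suppose that there is a nonstationary entire solution, and let $f$ be a
margin. Then there is $\ep>0$ with the following property. For all
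$\al_1,\al_2\in[-\ep,\ep]$ and all $\theta_1,\theta_2,\kappa\ge0$ with
$\theta_1+\theta_2+\kappa=1$ and $\kappa\le\ep$, there are $x\in\cO$ and
$p_1,p_2,r\in\R^N$ such that
\begin{gather*}
m(x)\le-\ep,\qquad H_c(x,p_i)\le\al_i\ \ (i=1,2),\qquad H_c(x,r)\le-f(x),\\
H_c(x,\theta_1p_1+\theta_2p_2+\kappa r)\ge\theta_1\al_1+\theta_2\al_2 .
\end{gather*}
\end{thm}

\begin{proof}
Let $u$ be an entire solution with $D>0$. Let $\zeta$ be a subsolution
associated with $f$; it belongs to $\W(\Om)$ by (A1). Choose
$\ep\in(0,\ep_1]$ such that
\[
\ep L(D/8)\le D/16,\qquad \ep\|\zeta-\ou\|\le D/16 .
\]
By coercivity, the set of parameters for which the conclusion holds is closed.
So we may assume $\al_i\ne0$ and $\theta_i,\kappa>0$.

For $(x,s)\in\cO\times\R$ put
\[
G_i(x,s)=\max\{u(x,t)+\al_i(t-s):\ \al_i(t-s)\le0\}.
\]
The admissible $t$ form a half-line with endpoint $s$. Hence \eqref{rec} gives
\begin{equation}\label{G}
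\ou(x)-3D/16\le G_i(x,s)\le\ou(x).
\end{equation}
Choose $(x_0,s_0)$ with $\ou(x_0)-u(x_0,s_0)\ge7D/8$, and let $\sig>0$ satisfy
$\sig\br{s_0}\le D/16$. The function
\[
\Phi=\sum_{i=1}^2\theta_i\bigl[u(x,t_i)+\al_i(t_i-s)\bigr]
+\kappa\zeta(x)-u(x,s)-\sig\br{s}
\]
attains its maximum over $\{x\in\cO,\ \al_i(t_i-s)\le0\text{ for }i=1,2\}$ at
some point $(\hat x,\hat t_1,\hat t_2,\hat s)$. Testing with $(x_0,s_0)$ and
using \eqref{G}, we find
\[
\max\Phi\ge\frac{7D}8-\frac{3D}{16}-\frac D{16}-\frac D{16}=\frac{9D}{16}.
\]
On the other hand, $\Phi\le\ou(x)-u(x,s)+D/16$. Therefore
\[
\ou(\hat x)-u(\hat x,\hat s)\ge D/2 .
\]
By \eqref{well}, $m(\hat x)\le-\ep$. By \eqref{G},
$G_i(\hat x,\hat s)>u(\hat x,\hat s)$. Since $\hat t_i$ realizes
$G_i(\hat x,\hat s)$, it follows that $\hat t_i\ne\hat s$. The constraints are
thus inactive, and we have a local maximum.

We apply Lemma \ref{lem:key} with $w_1=w_2=z=u$, $w_3=\zeta$,
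$\theta_3=\kappa$, $H_0=H_1=H_2=H_c$, $H_3=H_c+f$ and
$\psi=\sig\br{s}-\sum_{i=1}^2\theta_i\al_i(t_i-s)$. Inequality \eqref{pos}
holds because $\max\Phi>0$. We obtain the desired inequalities at $\hat x$,
with an error at most $\sig$ in the last one. Letting $\sig\to0$ and using
coercivity, we conclude.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

The test functions are adapted from those in \cite{BM,BIM1}. Put
$\chi(y,T)=|y-\hat x|^2+|T-\hat T|^2$. For small $r>0$, the point
$(\hat x,\hat T)$ is the only maximum point of $\Phi-\chi$ on
\[
K=\bigl(\cO\cap\overline B(\hat x,r)\bigr)\times\overline B(\hat T,r).
\]

\subsection{Interior Points, State Constraint and Dirichlet Problems}
Suppose that $\hat x\in\Om$ or that (b) holds. Taking $r$ smaller if
necessary, we can find $e\in\R^N$ such that
$(\cO\cap\overline B(\hat x,r))+\del e\subset\Om$ for all small $\del>0$. (Take
$e=0$ if $\hat x\in\Om$, and otherwise the vertical direction of a graph
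representation of $\bO$.) Let $(x_1,\dots,x_k,y,T)$ be a maximum point, over
$\cO^k\times K$, of
\[
\sum_i\theta_i\Bigl[w_i(x_i,t_i)-\frac{|x_i-y-\del e|^2}{2\ep}\Bigr]
-z(y,s)-\psi(T)-\chi(y,T).
\]
For fixed $\del$, we have $x_i-y-\del e\to0$ as $\ep\to0$. Hence $x_i\in\Om$
for small $\ep$. Moreover $(y,T)\to(\hat x,\hat T)$ when $\ep\to0$ and then
$\del\to0$. The vectors $p_i=(x_i-y-\del e)/\ep$ are supergradients of
$w_i(\cdot,t_i)$ at interior points, so they are bounded independently of
$\ep$ and $\del$. The viscosity inequalities read
\begin{equation}\label{visc}
\frac{(\psi+\chi)_{t_i}}{\theta_i}+H_i(x_i,p_i)\le0,\qquad
-(\psi+\chi)_s+H_0(y,p_0)\ge0,
\end{equation}
with $p_0=\sum\theta_ip_i-2(y-\hat x)$. By (b), the second one is valid even
if $y\in\bO$. Letting $\ep\to0$ and then $\del\to0$ along subsequences, we get
\eqref{key}.

\subsection{Neumann Problem}
Suppose that $\hat x\in\bO$ and that (a) holds. Put $\hat\gam=\gam(\hat x)$,
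$\hat n=n(\hat x)$ and
\[
A=\frac{\hat n\otimes\hat n}{\hat n\cdot\hat\gam}
+I-\frac{\hat\gam\otimes\hat\gam}{|\hat\gam|^2},\qquad
\xi=\frac{g(\hat x)}{|\hat\gam|^2}\,\hat\gam .
\]
The matrix $A$ is symmetric and positive definite, $A\hat\gam=\hat n$ and
$\xi\cdot\hat\gam=g(\hat x)$. Let $\rho$ be a $C^1$ function near $\hat x$ with
$\rho<0$ in $\Om$, $\rho=0$ on $\bO$ and $D\rho(\hat x)=\hat n$. For
$\del,\ep\in(0,1)$, let $(x_1,\dots,x_k,y,T)$ be a maximum point, over
$(\cO\cap\overline B(\hat x,r))^k\times K$, of
\begin{multline*}
\sum_i\theta_i\Bigl[w_i(x_i,t_i)-\xi\cdot x_i-\del\rho(x_i)
-\frac{A(x_i-y)\cdot(x_i-y)}{2\ep}\Bigr]\\
-z(y,s)+\xi\cdot y-\del\rho(y)-\psi(T)-\chi(y,T).
\end{multline*}
The $w_i$ are Lipschitz continuous by (F4). Comparing with the point where
$x_i$ is replaced by $y$, we get $|x_i-y|\le C\ep$, with $C$ independent of
$\del$. The spatial gradients of the test functions for $w_i$ and $z$ are
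\begin{align*}
p_i&=\xi+\del D\rho(x_i)+\frac{A(x_i-y)}\ep,\\
p_0&=\xi-\del D\rho(y)+\sum_i\theta_i\frac{A(x_i-y)}\ep-2(y-\hat x).
\end{align*}
They are bounded, and $p_0-\sum\theta_ip_i=O(\del+|y-\hat x|)$.

Fix $\del$ and let $\ep\to0$ along a subsequence. Since $\sum\theta_i=1$, the
points $(y,T)$ converge to a maximum point $(y_\del,T_\del)$ of
$\Phi-\chi-2\del\rho$ on $K$. Moreover $(y_\del,T_\del)\to(\hat x,\hat T)$ as
$\del\to0$. We claim that, for small $\del$, \eqref{visc} holds when $\ep$ is
small. This is clear if $y_\del\in\Om$.

If $y_\del\in\bO$, then $\rho(y_\del)=0=\rho(\hat x)$, and therefore
$(y_\del,T_\del)=(\hat x,\hat T)$. Since $\bO$ is $C^1$, we have
$n(x)\cdot(x-x')\ge-o(|x-x'|)$, uniformly for $x\in\bO$ and $x'\in\cO$. Hence,
as $\ep\to0$,
\[
\gam(x_i)\cdot p_i-g(x_i)
=\del\,\hat\gam\cdot\hat n+\frac{n(x_i)\cdot(x_i-y)}\ep+o(1)>0
\]
if $x_i\in\bO$, and
\[
\gam(y)\cdot p_0-g(y)
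=-\del\,\hat\gam\cdot\hat n+\sum_i\theta_i\frac{n(y)\cdot(x_i-y)}\ep+o(1)<0
\]
if $y\in\bO$. So the boundary inequalities fail, and \eqref{visc} must hold.
Letting $\ep\to0$ and then $\del\to0$, we get \eqref{key}. \qed

\section{Convergence}

By Proposition \ref{prop:entire}, in each case we have to exclude
nonstationary entire solutions.

\subsection{Under Assumption (J$'$)}

\begin{proof}[Proof of Theorem {\rm\ref{thm:J}}]
Suppose that there is a nonstationary entire solution, and let $\ep$ be given
by Theorem \ref{thm:jensen}. Take the parameters provided by (J$'$) for this
$\ep$, and set $\al_1=\al$, $\al_2=\beta$, $\theta_1=(1-\kappa)\theta$ and
$\theta_2=(1-\kappa)(1-\theta)$. Then Theorem \ref{thm:jensen} contradicts
(J$'$).
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
(i) We check (J$'$) with $\al=\ep$, $\beta=-\ep$, $\theta=1/2$ and
$\kappa=\min\{\ep,1/2\}$. If the inequality fails at $(x,p,q,r)$, convexity
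gives
\begin{align*}
0&\le(1-\kappa)H_c\Bigl(x,\frac{p+q}2\Bigr)-\kappa f(x)\\
&\le(1-\kappa)\frac{H_c(x,p)+H_c(x,q)}2-\kappa f(x)\le0 .
\end{align*}
So $f(x)=0$, and $H_c(x,\cdot)$ takes the values $\ep,0,-\ep$ at
$p,(p+q)/2,q$. Being convex, it is affine on $[p,q]$, which is excluded.

(ii) Take $\eta=\eta_k\in[-\ep,\ep]$. We claim that (J) holds with $\al=\eta$,
$\beta=0$ and some small $\theta>0$. Otherwise there are $\theta_j\to0^+$ and
$(x_j,p_j,q_j)$ with
\[
H_c(x_j,p_j)\le\eta,\quad H_c(x_j,q_j)\le0,\quad
H_c(x_j,q_j+\theta_j(p_j-q_j))\ge\theta_j\eta .
\]
A limit point $(x,p,q)$ satisfies $H_c(x,q)=0$, $H_c(x,p)\le\eta$ and, by the
mean value theorem, $D_pH(x,q)\cdot(p-q)\ge\eta$. This is a contradiction.
\end{proof}

\subsection{Dimension One}
Theorem \ref{thm:1d} is reminiscent of convergence results for parabolic
equations on an interval, such as \cite{Ma}. The idea here is that a crest and
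a trough of an entire solution travel along time translates of the same curve,
and cannot cross. This forces the curve to leave the interval.

\begin{proof}[Proof of Theorem {\rm\ref{thm:1d}}]
Let $u$ be an entire solution with $D>0$, and let $\Lambda$ be its Lipschitz
constant. By \eqref{rec}, there is $\tau>0$ such that
\[
w(x,t):=u(x,t+\tau)-u(x,t)
\]
exceeds $7D/8$ at some point. After a time translation, this point is
$(x_0,0)$. Put $\ell=D/(32\Lambda)$. Then $w(x,\cdot)$ varies by at most $D/16$
on intervals of length $\ell$.

We claim that, if $w(x,t)>7D/8$, there is $x'\in\cO$ such that
$w(x',t-\ell)>7D/8$ and $w\ge5D/8$ on $[x,x']\times[t-\ell,t]$. Let $I$ be the
connected component of $x$ in $\{y\in\cO:w(y,t)>3D/4\}$. Then $w\ge5D/8$ on
$I\times[t-\ell,t]$. At the boundary points of $I$ relative to $\cO$, we have
$w<7D/8$ during $[t-\ell,t]$. Hence the function
\[
U=\begin{cases}
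\max\{u(\cdot,\cdot+\tau)-7D/8,\ u\}&\text{on }I\times[t-\ell,t],\\
u&\text{on }(\cO\setminus I)\times[t-\ell,t]
\end{cases}
\]
is a continuous subsolution, with the boundary condition of (E). If
$w(\cdot,t-\ell)\le7D/8$ on $I$, then $U=u$ at time $t-\ell$. By (F2),
$U\le u$ at time $t$, which is false at $x$. This proves the claim.

Iterating from $(x_0,0)$ and interpolating linearly, we obtain a continuous
curve $X:(-\infty,0]\to\cO$ with $w(X(t),t)\ge5D/8$. For $t\le-\tau$,
\begin{align*}
D&\ge u(X(t),t+2\tau)-u(X(t),t)=w(X(t),t+\tau)+w(X(t),t)\\
&\ge\frac{5D}4-2\Lambda|X(t+\tau)-X(t)| .
\end{align*}
Thus $|X(t+\tau)-X(t)|\ge D/(8\Lambda)$. By continuity, $X(t+\tau)-X(t)$ has a
constant sign on $(-\infty,-\tau]$. Summing over $t=-\tau,\dots,-j\tau$ gives
$|X(0)-X(-j\tau)|\ge jD/(8\Lambda)$ for all $j\in\N$. This is impossible,
since $\Om$ is bounded.
\end{proof}

\subsection{Generic Hamiltonians}

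\begin{proof}[Proof of Theorem {\rm\ref{thm:generic}}]
(i) For each $a$ such that (C) fails, choose an entire solution $u^a$ for
$H^a$ with maximal oscillation $D_a>0$. We claim that, for any two such
parameters $a<b$,
\begin{equation}\label{sep}
\del:=\|u^a(\cdot,0)-u^b(\cdot,0)\|\ge D_a/4 .
\end{equation}
Granting this, the functions $u^a(\cdot,0)$ with $D_a>1/j$ are at mutual
distances at least $1/(4j)$. Since $C(\cO)$ is separable, there are countably
many such $a$ for each $j\in\N$, and (i) follows.

Suppose that $\del<D_a/4$. By Lemma \ref{lem:ap} (ii), $u^b\le u^a+\del$ on
$\cO\times\R$. By \eqref{rec}, there is $\tau>0$ such that
$\max_x(u^a(x,t)-u^a(x,t+\tau))>D_a/2$ for some $t$. By Lemma \ref{lem:ap}
(ii) again, this holds for $t=0$. So there is $x_0$ with
\[
u^b(x_0,0)-u^a(x_0,\tau)>D_a/2-\del>\del .
\]
Fix $\lambda\in(0,\del_{ab})$ so small that this difference exceeds
$\del+\lambda\tau$. For small $\sig>0$, the maximum of
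\[
u^b(x,t)-u^a(x,s)-\lambda(s-t)-\sig\br{s}
\]
over $\{x\in\cO,\ t\le s\}$ is larger than $\del$. It is therefore attained at
a point with $t<s$, where \eqref{pos} holds. Lemma \ref{lem:key} gives $(x,p)$
with $H^b(x,p)\le c+\lambda$ and $H^a(x,p)\ge c+\lambda-\sig$. Letting
$\sig\to0$ and using $H^a\le H^b$, we find a point where
$H^a=H^b=c+\lambda$. This contradicts the hypothesis and proves \eqref{sep}.

If $\tilde H$ is coercive and $\tilde H-c$ has everywhere the same sign as
$H-c$, then the equations $H=c$ and $\tilde H=c$ have the same sub- and
supersolutions. By (F1), $H$ and $\tilde H$ have the same constant $c$. This
applies to \eqref{exp}, which is strictly increasing in $a$ where $H\ne c$.

(ii) Write $c(F)$ for the constant of $H+F$. By (F1),
$|c(F)-c(F')|\le\|F-F'\|$. For $j\in\N$, let $\mathcal B_j$ be the set of
$F\in C^k_b$ such that $H+F$ has an entire solution $u$ with
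\[
\|u\|_{\W}\le j,\qquad
\max_{x\in\cO,\,|t|\le j}|u(x,t)-u(x,0)|\ge1/j .
\]
For (CD) we also require $c(F)\notin(0,1/j)$, so that the boundary condition
of (E) is eventually constant along convergent sequences in $\mathcal B_j$. By
(F4) and stability, $\mathcal B_j$ is closed. By Proposition
\ref{prop:entire}, $\bigcup_j\mathcal B_j$ is the set where (C) fails. So its
complement is a $G_\del$ set.

To prove density, fix $F$ and put $G=H+F-c(F)$. Take $\varphi\in C_c^\infty(\R)$
with $\varphi\ge0$, $\varphi(0)=0$ and $\varphi>0$ on $(0,1)$. Take
$\xi\in C_c^\infty(\R^{2N})$ equal to $1$ on the compact set
$\{(x,p)\in\cO\times\R^N:G(x,p)\in{\rm supp}\,\varphi\}$. Then
$F^a=F+a\,\xi\,\varphi(G)$ tends to $F$ in $C^k_b$ as $a\to0$, and
\[
H+F^a=c(F)+G+a\varphi(G)\quad\text{on }\cO\times\R^N .
\]
For $|a|\,\|\varphi'\|<1$, the map $s\mapsto s+a\varphi(s)$ is an increasing
bijection fixing $0$. So this family satisfies the hypotheses of (i), and
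$H+F^a$ has property (C) for arbitrarily small $a$.
\end{proof}

\subsection{Radial Double Wells}
The idea is that, where the oscillation is nearly maximal, the gradient at the
troughs of $u$ cannot lie on the outer, increasing branch of $h$. On the inner
branch, multiplying $u$ by a constant $\theta>1$ gives a contradiction.

\begin{proof}[Proof of Theorem {\rm\ref{thm:radial}}]
Replacing $h$ by $h-c$, we write $H$ for $H_c$. Let $u$ be an entire solution
with $D>0$. Put $M=\sup u-\inf u$, $\Lambda=\|u_t\|_{L^\infty}$ and
$O=\{\om\ge D/4\}$.

\emph{Step 1: a distance.}
Since (E) has a subsolution, $m(x)=h(x,r_0(x))\le0$ on $\cO$. The function
$R(x)=\max\{r:h(x,r)\le0\}$ is bounded and upper semicontinuous. On the
relatively open set $\{m<0\}$ we have $h(x,\cdot)<0$ on $[r_0(x),R(x))$, so
$R$ is positive and continuous there. By \eqref{well}, this set contains $O$.
Using a cutoff, choose a positive $\tilde R\in C(\cO)$ with $\tilde R\ge R$,
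and $\tilde R=R$ on $O$.

By \eqref{well} and the local uniform continuity of $h$, we have
$\inf_O(R-r_0)>0$. Fix $\mu>0$ so small that $\mu M\le D/8$ and
$\nu:=\tilde R/(1+\mu)>r_0$ on $O$. By compactness, there is $\eta>0$ such that
\begin{equation}\label{gap}
h(x,\nu(x))\le-2\eta\quad\text{on }O .
\end{equation}
Let $d(x,y)$ be the infimum of $\int\nu(X)|X'|$ over the paths $X$ joining $x$
and $y$ in $\Om$. By (F4), $d$ extends continuously to $\cO\times\cO$. As is
classical, $d(x_0,\cdot)$ is a solution of $|Dd|=\nu$ in
$\Om\setminus\{x_0\}$. Hence every supergradient of $-d(x_0,\cdot)$ at a point
$y\in\Om\setminus\{x_0\}$ has norm $\nu(y)$. Also $\ou$ is a subsolution of
$H=0$ in $\Om$, being a supremum of time translates of $u$. So
$|D\ou|\le R\le(1+\mu)\nu$ a.e., and
\begin{equation}\label{lip}
\ou(x)-\ou(y)\le(1+\mu)d(x,y)\quad\text{on }\cO\times\cO .
\end{equation}

\emph{Step 2: an inf-convolution in time.}
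Let $\tau_0=D/(2\Lambda)$ and $\al\in(0,\eta]$. Define $P\in C^1(\R)$ by
$P(0)=0$ and
\[
P'(\tau)=\begin{cases}
\al\min\{\tau/\tau_0,1\}&\text{if }\tau\ge0,\\
-\eta\min\{|\tau|/\tau_0,1\}&\text{if }\tau\le0,
\end{cases}
\]
and set $z(x,t)=\min_s\,[u(x,s)+P(s-t)]$. Then $\uu\le z\le u$, and
$z\le\uu+\del+\al L(\del)$ for every $\del>0$ by \eqref{rec}. We fix $\al$ so
small that
\begin{equation}\label{z}
z-\uu<\min\{D/8,\ \eta\tau_0/2\}.
\end{equation}
Suppose that $\phi$ is $C^1$, that $z(\cdot,t)-\phi$ has a local minimum at
$y\in O$, and that $s$ realizes $z(y,t)$. Then $u+P(\cdot-t)-\phi$ has a local
minimum at $(y,s)$, so
\begin{equation}\label{super}
H(y,D\phi(y))\ge P'(s-t)\ge-\eta .
\end{equation}
This holds even if $y\in\bO$. Indeed, for the Dirichlet condition we have
$u(y,s)\le z(y,t)<\ou(y)\le g(y)$ by \eqref{z} and (F3).

\emph{Step 3: a gradient bound.}
Let $O'=\{\om>3D/4\}$. We claim that $O'\subset\Om$ and $|Dz(\cdot,t)|\le\nu$
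in $O'$ for all $t$. Let $x_0\in O'$, and let $y$ minimize
$z(\cdot,t)+d(x_0,\cdot)$ over $\cO$. Then
$d(x_0,y)\le z(x_0,t)-z(y,t)\le M$. By \eqref{lip} and \eqref{z},
\[
\om(y)\ge\ou(y)-z(y,t)\ge\ou(x_0)-z(x_0,t)-\mu M>D/2 .
\]
So $O$ is a neighborhood of $y$ in $\cO$. Suppose that $y\ne x_0$ or
$y\in\bO$. By \eqref{gap}, $-d(x_0,\cdot)$ is then a subsolution of
$H+2\eta=0$ in $\Om$ near $y$. By \eqref{super}, $z(\cdot,t)$ is a
supersolution of $H+\eta=0$ near $y$, up to the boundary. Apply Lemma
\ref{lem:key} to these two functions of $x$, with $k=1$, $\theta_1=1$ and
$\psi=0$. It gives $p$ with $-\eta\le H(y,p)\le-2\eta$, which is absurd. Hence
$y=x_0\in\Om$. Thus $z(x_0,t)\le z(\cdot,t)+d(x_0,\cdot)$ for every
$x_0\in O'$, and the claim follows.

\emph{Step 4: conclusion.}
By \eqref{z}, $\sup(u-z)\ge7D/8$. Choose $\theta>1$ close to $1$ and
$\sig\in(0,(\theta-1)\al)$ small. Then a maximum point $(\hat x,\hat t)$ of
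$\theta u-z-\sig\br{t}$ satisfies $(u-z)(\hat x,\hat t)>3D/4$. In particular
$\hat x\in O'$.

Let $(x,t)$ be close to $(\hat x,\hat t)$ and let $s$ realize $z(x,t)$. Then
$u(x,s)\le z(x,t)<u(x,t)-D/2$, so $|s-t|>\tau_0$. If $s<t-\tau_0$, then
$z(x,t)\ge\uu(x)+\eta\tau_0/2$, against \eqref{z}. Hence $s>t+\tau_0$ and
$P'(s-t)=\al$. It follows that
\[
z(x,t)=Z(x)-\al(t-\hat t)\quad\text{near }(\hat x,\hat t),
\qquad Z:=z(\cdot,\hat t).
\]
By \eqref{super}, $Z$ is a supersolution of $H=\al$ near $\hat x$. By Step 3,
it is also a supersolution of $\tilde H=\al$, where
$\tilde H(x,p)=h(x,\min\{|p|,\nu(x)\})$.

The function $\theta u(x,t)-Z(x)+\al t-\sig\br{t}$ has a local maximum at
$(\hat x,\hat t)$, and $\hat x\in\Om$. Lemma \ref{lem:key} gives $p$ with
\[
h(\hat x,|p|)\le\frac{\al+\sig}\theta<\al,\qquad
h\bigl(\hat x,\min\{\theta|p|,\nu(\hat x)\}\bigr)\ge\al .
\]
But $\min\{\theta|p|,\nu(\hat x)\}$ lies between $|p|$ and $\nu(\hat x)$. At
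these two points $h(\hat x,\cdot)<\al$, by the first inequality and
\eqref{gap}. Since the sublevel sets of $h(\hat x,\cdot)$ are intervals, we
have a contradiction.
\end{proof}

\begin{rem}\label{rem:BM}
(i) Condition (A2)$_c^+$ of \cite{BM} says that, for small $\eta>0$ and some
$\psi_\eta>0$, if $H_c(x,p+q)\ge\eta$ and $H_c(x,q)\le0$, then
\[
\mu H_c(x,p/\mu+q)\ge H_c(x,p+q)+\psi_\eta(1-\mu)\quad\text{for }0<\mu\le1.
\]
Taking $\mu=1/2$ gives (J) with $(\al,\beta,\theta)=(2\eta,0,1/2)$. Condition
(A2)$_c^-$, in the corrected form of \cite[(A6)$_-$]{BIM1}, says that if
$H_c(x,p+q)\le-\eta$ and $H_c(x,q)\le0$, then
\[
\mu H_c(x,p/\mu+q)\le H_c(x,p+q)-\psi_\eta(\mu-1)/\mu\quad\text{for }\mu\ge1.
\]
Taking $\mu=2$ gives (J) with $(\al,\beta,\theta)=(-\eta,0,1/2)$. For (CD) we
read these conditions at the level $c=\max\{c_{sc},0\}$, as in the proofs of
\cite{BM}.

(ii) By (F2) and approximation, (C) extends to $u_0\in C(\cO)$, with
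$u_0\le g$ on $\bO$ for (CD).

(iii) Theorems \ref{thm:J}, \ref{thm:generic} and \ref{thm:radial} also hold
on the flat torus, with the same proofs and no boundary cases. Theorem
\ref{thm:1d} fails on the circle: as in \cite{BS}, $\sin(x-t)$ solves
$u_t+|u_x+1|-1=0$.
\end{rem}

\section{Remarks on Convex Hamiltonians and Counterexamples}

The examples below are rotating versions of the traveling wave in Remark
\ref{rem:BM} (iii).

\subsection{Failure of Convergence for $N\ge2$}

\begin{prop}\label{prop:counter}
Let $N\ge2$, and fix $\Om$ and $B$ as in {\rm (BA)}.\\
{\rm (i)} There is a convex coercive $H$ without property {\rm (C)}.\\
{\rm (ii)} For every sequence $a_j>0$ there is a continuous coercive $H$ such
that none of the Hamiltonians $H^{a_j}$ in \eqref{exp} has property {\rm (C)}.
\end{prop}

\begin{proof}
Take $R>0$, with $R\ge\max_{\bO}|g|/(\gam\cdot n)$ in the case of (CN).
Suppose that $H(x,0)=0$ on $\cO$ and that, near $\bO$, $H\ge0$ with equality
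for $|p|\le R$. Then a constant $k$, with $k\le\min g$ for (CD), solves the
stationary problem at level $0$. Indeed, its supergradients at $\bO$ are the
vectors $-sn$, $s\ge0$. We have $H(x,-sn)=0$ for $s\le R$ and, for (CN),
$-s\gam\cdot n\le g$ for $s>R$. So $c=0$.

(i) Let $J(x)=(-x_2,x_1,0,\dots,0)$. Let $b$ be a continuous vector field with
compact support in $\Om$, equal to $\lambda J(x-y)$ on a ball $B(y,r)$, where
$\lambda>0$. Take $H=b(x)\cdot p+(1+\|b\|)(|p|-R)^+$. Let
$\phi\in C_c^1(B(0,r))$ satisfy $|D\phi|\le R$ and not be invariant under the
rotations $e^{tJ}$. Then
\begin{equation}\label{wave}
u(x,t)=k+\phi\bigl(e^{-\lambda tJ}(x-y)\bigr)
\end{equation}
is a nonstationary entire solution.

(ii) Take such fields $b_j$, with disjoint supports in a fixed compact subset
of $\Om$, and so small that $\|b_j\|\le1/j$ and $a_jR\|b_j\|\le1/2$. Let $\pi$
be the projection onto $\overline B(0,R)$ and put
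\[
H(x,p)=\sum_j\frac1{a_j}\log\bigl(1+a_j\,b_j(x)\cdot\pi(p)\bigr)+(|p|-R)^+ .
\]
This function is continuous and coercive, and $c=0$. On the support of $b_j$
we have $H^{a_j}=b_j\cdot p$ for $|p|\le R$. So the function \eqref{wave}
associated with $b_j$ is an entire solution for $H^{a_j}$.
\end{proof}

\subsection{Optimality in the Convex Case}
The following proposition shows that every convex function excluded by
Corollary \ref{cor} (i) produces a counterexample. So, with $f=0$, the
hypothesis there is the weakest sufficient condition on the individual
functions $H_c(x,\cdot)$ that is invariant under affine changes of $p$ and
works in all domains.

\begin{prop}\label{prop:convex}
Let $N\ge2$, and let $G:\R^N\to\R$ be convex and coercive. Suppose that $G$ is
affine and takes both signs on some segment. Then there are a smooth bounded
domain $\Om$, a point $q$ and a smooth family of invertible matrices $A(x)$
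such that $H(x,p)=G(q+A(x)p)$ has $c=0$ and does not have property {\rm (C)}.
This holds for {\rm (SC)}, for {\rm (CN)} with $\gam=n$ and $g=0$, and for
{\rm (CD)} with a suitable constant $g$.
\end{prop}

\begin{proof}
There are $q,v_1\in\R^N$ and $\del>0$ with $G(q+sv_1)=s$ for $|s|\le\del$. Let
$\xi$ be a subgradient of $G$ at $q$. Then $\xi\cdot v_1=1$. Let
$v_2,\dots,v_N$ be a basis of $\xi^\perp$. With polar coordinates
$(r,\vartheta)$ in the $(x_1,x_2)$-plane and the associated unit vectors
$e_r,e_\vartheta$, set
\begin{gather*}
\Om=\{(r-2)^2+x_3^2+\dots+x_N^2<1\},\\
A(x)p=r(p\cdot e_\vartheta)v_1+(p\cdot e_r)v_2+\sum_{j\ge3}p_jv_j .
\end{gather*}
The function $u=\del\sin(\vartheta-t)$ satisfies
$H(x,Du)=\del\cos(\vartheta-t)=-u_t$. On $\bO$ we have $n\cdot e_\vartheta=0$.
Hence $Du\cdot n=0$ and, for all $s\in\R$,
\[
H(x,Du+sn)\ge\xi\cdot A(x)(Du+sn)=-u_t .
\]
So $u$ satisfies all three boundary conditions, with $g=\del$ for (CD). The
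same computation shows that $0$ is a stationary solution at level $0$, so
$c=0$. Proposition \ref{prop:entire} concludes the proof.
\end{proof}

\section{Appendix: Definition and Known Results for (IB)}

Viscosity sub- and supersolutions in $\Om$ are defined as usual \cite{CIL}. At
the boundary, a subsolution $u$ satisfies
\[
\min\{\phi_t+H(x,D\phi),\ B(x,u,D\phi)\}\le0
\]
whenever $\phi$ is $C^1$ and $u-\phi$ has a local maximum, relative to
$\cO\times\R$, at a point with $x\in\bO$. For a supersolution, the maximum of
the two terms is nonnegative at local minima. Under (BA) we use the following
facts, with the numbering of the arXiv version of \cite{BM}.

\begin{itemize}
\item[(F1)] \cite[Theorems 1.1, 1.2 and Proposition 2.1]{BM}. Problem (IB) has
a unique continuous solution $u$. Its first derivatives and $u+ct$ are
bounded. The constant $c_n$ (resp.\ $c_{sc}$) is the only $a\in\R$ for which
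$H(x,Dv)=a$ has a solution with the Neumann (resp.\ state constraint)
condition. It is also the infimum of the $a$ for which this problem has a
subsolution. With the Dirichlet condition, there is a solution if and only if
$a\ge c_{sc}$.

\item[(F2)] \cite[Theorem 7.1]{BM}, whose proof is given on finite time
intervals. If a continuous subsolution $w$ and a continuous supersolution $z$
satisfy $w\le z$ at the initial time of an interval, then $w\le z$ on this
interval. Since $w-k$ is a subsolution for every constant $k\ge0$, the
function $t\mapsto\max_{\cO}(w-z)^+(\cdot,t)$ is nonincreasing.

\item[(F3)] \cite[Proposition 7.2]{BM}. Subsolutions with the Dirichlet
condition satisfy $w\le g$ on $\bO$.

\item[(F4)] Two points $x,y\in\Om$ can be joined in $\Om$ by a path whose
length is bounded by a modulus of $|x-y|$, and by $C|x-y|$ if $\bO$ is $C^1$.
(Near $\bO$, move up from the boundary graph, across, and down.) In
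particular, bounded subsets of $\W(\Om)$ are relatively compact in $C(\cO)$;
see \cite[Proposition 8.1]{IM}.
\end{itemize}

\end{document}
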